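\documentclass{article}
\usepackage{amsmath,amssymb}
\def\leqs{\leqslant}
\def\geqs{\geqslant}
\def\Qed{\rule{1ex}{1ex}}
\def\chim{\chi_{H_m}}
\def\hatchim{\widehat\chi_{H_m}}
\def\muhat{\widehat\mu}
\begin{document}
\centerline{\large A short proof of Elkies's theorems on finite linear recursions}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

\begin{quote}
{\bf Abstract.}
Let $H_m$ consist of the sequences $(x_0,\ldots,x_n)$ over a field of
$q$ elements that obey a linear recursion of degree $m\leqs(n+1)/2$.
Elkies computed the discrete Fourier transform of $H_m$ and used it to
estimate the probability that a sequence with independent, biased terms
lies in $H_m$. We prove both theorems, in full generality, from a single
family of character sums. For a sequence in $H_m$ these sums form a
nondecreasing list whose first and last terms are equal. The first two
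terms are then equal too, and this equality yields the Fourier expansion.
The proof needs no minimal recursions, greatest common divisors,
matrix ranks or induction.
\end{quote}

{\large\bf Introduction}

Let $k$ be a finite field with $q$ elements, and let $m,n$ be integers
with $0\leqs 2m\leqs n+1$. Write $W_n=k^{n+1}$. A sequence
$x=(x_0,\ldots,x_n)\in W_n$ belongs to $H_m$ when the equations
\begin{equation}
\sum_{i=0}^m a_i x_{i+j}=0 \qquad (0\leqs j\leqs n-m)
\label{rec}
\end{equation}
have a nonzero solution $(a_0,\ldots,a_m)$. For $n=2m$ this says that
the Hankel matrix $(x_{i+j})_{0\leqs i,j\leqs m}$ is singular.
Daykin~\cite{Daykin} found that $\#H_m=q^{2m}$; see~\cite{GGR} for
another proof in the case of square matrices. Elkies determined the
whole Fourier transform of the characteristic function $\chim$
\cite[Thm.~1]{Elkies}. From it he estimated the probability of $H_m$
under any product distribution \cite[Thm.~2]{Elkies}. In particular, a
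large square Hankel matrix whose $x_i$ are independent with law $\mu$ is
singular with probability $1/q+o(1)$ if $\|\muhat\|_1<q^{1/2}$.
His two theorems are Theorems 1 and~2 below.

Elkies's proof has three stages. He shows, by a study of greatest common
divisors, that the recursions of small degree satisfied by $x$ are the
multiples of a minimal one. He then writes $\chim$ as a signed sum of
characteristic functions of subspaces. Finally he transforms each of
these, finding the dimension and the annihilator of each subspace.
The simplest alternative we know is due to Dwivedi and
Grinberg~\cite[Prop.~3.3]{DG}. They reach the signed sum through four
lemmas on ranks of Hankel matrices, the first proved by induction on the
number of rows, with a case distinction at each step. To get the Fourier
transform from there one still needs the third stage.

Here all three stages are replaced by one short lemma about the sum $S_d$
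of a character over all products of a polynomial of degree at most $d$
with one of degree at most $n-d$. This sum is visibly unchanged by
$d\mapsto n-d$, and it is already written as a Fourier series. Looking at
a recursion of \emph{largest} degree shows that, for $x\in H_m$, it is
nondecreasing from $d=m-1$ on. These facts give the Fourier expansion of
$\chim$. Theorem~1 reads off its coefficients, and Theorem~2 is obtained
by averaging it.

The simplification lies in this arrangement; the ingredients have all
appeared before.\footnote{
  The sum $S_d$, and its evaluation (\ref{count}) in terms of ranks,
  occur for $q=2$ in Cherly~\cite[Thm.~3.4]{Cherly}.
  Yiasemides~\cite{Y} uses similar sums to study the divisor function.
  That recursions can be shifted is \cite[Lemma~3]{Elkies}, and is basic
  to the classical description of kernels of Hankel matrices
  \cite[Ch.~5]{HR}.
  }
Closest is~\cite{DG}: our inequality $S_{d-1}\leqs S_d$ is equivalent to
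the inductive Lemma~2.1 of that paper, and the idea of playing it against
a symmetry, there transposition, is in its Lemmas 2.2 and~2.3.
The passage to Theorem~2 by a divisor bound follows Elkies.
No result of these papers is assumed. We use only unique factorization
in $k[T]$ and the orthogonality of characters.

\vspace*{2ex}

{\large\bf The spaces $V_d,K_d$ and a character sum}

\textbf{Notation.}
For $d\geqs-1$ let $V_d\subset k[T]$ be the space of polynomials of
degree at most $d$, so that $V_{-1}=\{0\}$ and $\#V_d=q^{d+1}$.
For $P=\sum_i a_iT^i\in V_n$ and $x\in W_n$ put
$\langle P,x\rangle=\sum_i a_ix_i$.
Fix a nontrivial additive character $\psi$ of $k$. Orthogonality is the
statement that, for a linear form $\ell$ on a finite $k$-vector space
$V$, the sum $\sum_{v\in V}\psi(\ell(v))$ is $\#V$ if $\ell=0$, and is
$0$ otherwise.

Let $-1\leqs d\leqs n+1$. For $P\in V_n$, let $\omega_d(P)$ count the
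nonzero $Q\in V_d$, up to scalar multiples, such that $P=QR$ for some
$R\in V_{n-d}$.\footnote{
  Elkies works with binary forms. The maps $Q\mapsto Z^dQ(Y/Z)$ identify
  our $V_d$ with his and respect the products
  $V_d\times V_{n-d}\to V_n$. So our $\omega_d$ is the same as his.
  }
Thus $\omega_{-1}$ vanishes identically, and
\begin{equation}
\omega_m(0)-\omega_{m-1}(0)=\frac{\#V_m-\#V_{m-1}}{q-1}=q^m .
\label{zero}
\end{equation}
For a given $x\in W_n$, let
$$
K_d=\{Q\in V_d:\ \langle QR,x\rangle=0 \text{ for all } R\in V_{n-d}\}.
$$
With $Q=\sum_{i=0}^m a_iT^i$ and $R=T^j$, the condition
$\langle QR,x\rangle=0$ is~(\ref{rec}). Hence $x\in H_m$ exactly when
$K_m\neq\{0\}$.

\vspace*{1ex}

\textbf{The sums $S_d$.}
Keeping $x$ fixed, define for $-1\leqs d\leqs n+1$
$$
S_d=\sum_{Q\in V_d}\ \sum_{R\in V_{n-d}}\psi(\langle QR,x\rangle).
$$
We read this sum in three ways:
\begin{align}
S_d&=S_{n-d},
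\label{sym}\\
S_d&=q^{n+1-d}\,\#K_d,
\label{count}\\
S_d&=q^{n+1-d}+(q-1)\sum_{P\in V_n}\omega_d(P)\,\psi(\langle P,x\rangle).
\label{div}
\end{align}
For (\ref{sym}), exchange $Q$ and $R$.
For (\ref{count}), sum over $R$ by orthogonality.
For (\ref{div}), set aside the terms with $Q=0$ and group the others by
the product $P=QR$, noting that $P$ and $Q$ determine $R$.

\textbf{Lemma 1.}
\textsl{For every $x\in W_n$,}
$$
S_m-S_{m-1}=(q-1)\,q^{n+1-m}\bigl(\chim(x)-1\bigr).
$$

\textit{Proof}\/:
Let $0\leqs d\leqs n+1$. If $Q\in K_{d-1}$ then both $Q$ and $TQ$ lie in
$K_d$, because $R$ and $TR$ lie in $V_{n-d+1}$ whenever $R\in V_{n-d}$.

If $x\notin H_m$, it follows that $K_{m-1}=K_m=\{0\}$,
and (\ref{count}) gives the claim.

If $x\in H_m$, it follows that $K_d\neq\{0\}$ for $m\leqs d\leqs n+1$.
A nonzero $Q\in K_d$ of largest degree is not in $K_{d-1}$, since
otherwise $TQ\in K_d$. So $K_{d-1}$ is a proper subspace of $K_d$, whence
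$q\,\#K_{d-1}\leqs\#K_d$. By (\ref{count}) this says that
$S_{d-1}\leqs S_d$. As $m\leqs n+1-m$, we obtain
\begin{equation}
S_{m-1}\leqs S_m\leqs\cdots\leqs S_{n+1-m}=S_{m-1},
\label{chain}
\end{equation}
the last step by (\ref{sym}). Therefore $S_m=S_{m-1}$.~~\Qed

\textbf{Remark}\/:
Elkies's two propositions are not needed below, but they also follow.
Substituting (\ref{count}) in Lemma~1 gives
$$
(q-1)\chim(x)=(\#K_m-1)-q\,(\#K_{m-1}-1),
$$
which is his Prop.~2. If $x\in H_m$ with $m$ minimal, then equality
throughout (\ref{chain}) gives $\dim K_d=d-m+1$ for
$m\leqs d\leqs n+1-m$. So $K_m$ is spanned by one polynomial $Q_0$, and
$K_d$ equals its subspace $Q_0V_{d-m}$ in this range, which is his
Prop.~1. For that proposition over an infinite field, replace $S_d$ in
(\ref{chain}) by $\dim K_d-d-1$. This is minus the rank of the
$(d+1)\times(n-d+1)$ matrix $(x_{i+j})$, so it too is unchanged by
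$d\mapsto n-d$.

\vspace*{2ex}

{\large\bf The Fourier expansion of $\chim$}

\textbf{The coefficients.}
The Fourier transform of $F:W_n\to\mathbf{C}$ is the function
$\widehat F(P)=\sum_{x\in W_n}F(x)\,\psi(\langle P,x\rangle)$ on $V_n$.

\textbf{Theorem 1} (Elkies).
\textsl{If $0\leqs 2m\leqs n+1$, then for all $P\in V_n$}
$$
\hatchim(P)=q^m\bigl(\omega_m(P)-\omega_{m-1}(P)\bigr).
$$

\textit{Proof}\/:
Substitute (\ref{div}) in Lemma~1. The term $-(q-1)q^{n+1-m}$ cancels
from both sides, leaving
\begin{equation}
\chim(x)=q^{m-n-1}\sum_{P\in V_n}
\bigl(\omega_m(P)-\omega_{m-1}(P)\bigr)\,\psi(\langle P,x\rangle).
\label{expansion}
\end{equation}
Given $P'\in V_n$, multiply by $\psi(\langle P',x\rangle)$ and sum
over $x$. By orthogonality only the term $P=-P'$ survives, with a factor
$q^{n+1}$. Since $\omega_d(-P')=\omega_d(P')$, this is the stated formula
at $P'$.~~\Qed

At $P=0$, the theorem and (\ref{zero}) give Daykin's count
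$\#H_m=q^{2m}$.

\vspace*{1ex}

\textbf{Sequences with independent terms.}
Let $x_0,\ldots,x_n$ be independent random elements of $k$ with laws
$\mu_0,\ldots,\mu_n$, and let $\Pi_m(\mu_0,\ldots,\mu_n)$ denote the
probability that $x\in H_m$. For a law $\mu$ on $k$ put
$$
\muhat(a)=\sum_{t\in k}\mu(t)\,\psi(at),\qquad
\|\muhat\|_1=\sum_{a\in k}|\muhat(a)|.
$$
To control the coefficients in (\ref{expansion}) we need the standard
divisor bound. Its proof is the usual one for integers
\cite[Thm.~315]{HW}.

\textbf{Lemma 2.}
\textsl{Let $\epsilon>0$, and let $B$ be the number of monic irreducible
polynomials in $k[T]$ of degree less than $1/\epsilon$. Then a nonzero
$P\in V_n$ has at most $\epsilon^{-B}(1+\epsilon)^n$ monic divisors.}

\textit{Proof}\/:
Let the distinct monic irreducible factors of $P$ have degrees $f_s$ and
multiplicities $e_s$. Then $P$ has $\prod_s(e_s+1)$ monic divisors, and
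$$
(1+\epsilon)^n\geqs\prod_s(1+\epsilon)^{e_sf_s}
\geqs\prod_s(1+\epsilon e_sf_s).
$$
A factor on the right with $f_s\geqs1/\epsilon$ is at least $e_s+1$.
There are at most $B$ other factors. They occur only if $\epsilon<1$,
so each is at least $\epsilon(e_s+1)$.~~\Qed

\textbf{Theorem 2} (Elkies).
\textsl{Given $q$ and $\epsilon>0$, put $C=\epsilon^{-B}$, with $B$ as in
Lemma~2. Then for all $m,n$ with $0\leqs 2m\leqs n+1$ and all laws
$\mu_0,\ldots,\mu_n$ on~$k$,}
$$
\left|\Pi_m(\mu_0,\ldots,\mu_n)-q^{2m-(n+1)}\right|
<C(1+\epsilon)^n\,q^{m-n}\prod_{i=0}^n\|\muhat_i\|_1 .
$$

\textit{Proof}\/:
Take expectations in (\ref{expansion}). The left side gives $\Pi_m$.
For $P=\sum_i a_iT^i$, the mean of $\psi(\langle P,x\rangle)$ is
$\prod_i\muhat_i(a_i)$ by independence. By (\ref{zero}), the term $P=0$
is $q^{2m-(n+1)}$. For $P\neq0$, Lemma~2 puts both $\omega_m(P)$ and
$\omega_{m-1}(P)$ between $0$ and $C(1+\epsilon)^n$. The terms with
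$P\neq0$ therefore have total absolute value at most
$$
C(1+\epsilon)^n q^{m-n-1}
\sum_{a_0,\ldots,a_n\in k}\ \prod_{i=0}^n|\muhat_i(a_i)|
=C(1+\epsilon)^n q^{m-n-1}\prod_{i=0}^n\|\muhat_i\|_1,
$$
which is $1/q$ times the stated bound.~~\Qed

Now take $n=2m+\alpha$ with $\alpha\geqs0$ fixed, and let every $\mu_i$
equal $\mu$. The bound is then a constant times
$\bigl((1+\epsilon)\,q^{-1/2}\|\muhat\|_1\bigr)^n$.
If $\|\muhat\|_1<q^{1/2}$, a small enough $\epsilon$ makes this tend
to~$0$, so $\Pi_m\to q^{-(\alpha+1)}$ as $m\to\infty$. The case
$\alpha=0$ is the assertion about singular Hankel matrices in the
Introduction.

Elkies's example shows that the threshold is sharp for square $q$.
Let $\mu$ be uniform on the subfield $k_0$ with $q^{1/2}$ elements.
Then $\muhat(a)$ is $1$ for the $q^{1/2}$ values of $a$ such that $\psi$
is trivial on $ak_0$, and is $0$ otherwise. Thus
$\|\muhat\|_1=q^{1/2}$. When all $x_i\in k_0$, the system (\ref{rec})
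has a nonzero solution over $k$ exactly when it has one over $k_0$.
Daykin's count over $k_0$ thus gives $\Pi_m=q^{-(\alpha+1)/2}$ for
every~$m$.

\vspace*{2ex}

{\large\bf Open questions}

\textbf{Beyond the threshold.}
Our proof does not enlarge the class of laws to which Theorem~2 usefully
applies. Elkies conjectured that $\Pi_m\sim q^{2m-(n+1)}$ as $m\to\infty$
with $n\geqs2m$ and $n/m$ bounded, provided the $\mu_i$ stay away from
the laws supported on one point or on a multiple of a proper subfield.
Some further restriction is needed. Indeed $x\in H_m$ whenever
$x_0=\cdots=x_{n-m}=0$. So for $q=2$, $n=3m$ and $\mu_i(0)=3/4$ we have
$\Pi_m\geqs(3/4)^{2m+1}$, which is exponentially larger than
$2^{-m-1}$. This example does not affect the case $n=2m$ of square
matrices, for which we know of no resolution even when $q=2$.

\vspace*{1ex}

\textbf{Prescribed determinants.}
Elkies also asked for the Fourier transform of the set of square Hankel
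matrices with a given nonzero determinant. By (\ref{count}) the sums
$S_d$ see only the sizes of kernels. Is there a twisted form of $S_d$
that sees the determinant and still admits an argument like that of
Lemma~1?

\end{document}
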